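\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title[Vertex decomposable graphs and $h$-vectors]
{Vertex decomposable graphs whose $h$-vectors are not
face vectors of flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook and Nagel, and Constantinescu and Varbaro, conjectured that the
$h$-vector of a balanced vertex decomposable flag complex is the $f$-vector
of a flag complex. We disprove this conjecture, and with it the versions for
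shellable and for Cohen-Macaulay flag complexes. For every large $d$ we give a
counterexample of dimension $d-1$ on $2d+1$ vertices; the conjecture is known
to hold when there are $2d$ vertices and no cone points. The main tool is a
rigidity theorem. After many leaves have been attached to a graph, a single
polynomial determines the $h$-vectors of a whole family of links, and any graph
having it as independence polynomial must realize all of them at once. We also
give a triangle-free example, and an Artinian Koszul algebra whose Hilbert
function is not that of any quadratic monomial algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with vertex set $V_G$, and let
$R=\kk[V_G]$ be the polynomial ring on its vertices over a field $\kk$. The
independent sets of $G$ form a simplicial complex $\Delta_G$, whose
Stanley-Reisner ideal is the edge ideal $I(G)$. The complexes of this form are
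the {\it flag complexes}. We write $\alpha(G)$ for the largest size of an
independent set and, with $d=\alpha(G)$, we put
\[
f(G;t)=\sum_{\sigma\in\Delta_G}t^{|\sigma|},\qquad
h(G;t)=\sum_{\sigma\in\Delta_G}t^{|\sigma|}(1-t)^{d-|\sigma|}.
\]
The coefficients of the {\it independence polynomial\/} $f(G;t)$ form the
$f$-vector of $\Delta_G$. Those of $h(G;t)$ form its $h$-vector, and the
Hilbert series of $R/I(G)$ is $h(G;t)/(1-t)^d$. Trailing zeros are ignored
when vectors are compared. The complex $\Delta_G$ is {\it balanced\/} if $V_G$
can be partitioned into $d$ cliques of $G$.

Bj\"orner, Frankl and Stanley \cite{BFS} showed that the $h$-vector of a
balanced Cohen-Macaulay complex is the $f$-vector of a simplicial complex. It
is natural to look for a flag version of this result. One direction comes from
the whiskers of Villarreal \cite{Vi}. If $G$ is obtained by attaching a leaf to
every vertex of a graph $H$, then $\Delta_G$ is pure, balanced and vertex
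decomposable, and $h(G;t)=f(H;t)$; see \cite{CN,CV}. Cook and Nagel \cite{CN}
and Constantinescu and Varbaro \cite{CV} proposed the converse.

\begin{conjecture}\label{conj}
The $h$-vector of a pure, balanced, vertex decomposable flag complex is the
$f$-vector of a flag complex.
\end{conjecture}

\noindent
This is the weakest form of the conjecture. The stronger forms drop the word
``balanced'', or assume only that the complex is Cohen-Macaulay. The conclusion
is known for Cohen-Macaulay bipartite graphs \cite{CN}, for Cohen-Macaulay
graphs with $2\alpha(G)$ vertices and no isolated vertex \cite{CV}, and for
Cohen-Macaulay chordal graphs, by Biermann and Van Tuyl \cite{BVT}. In general,
Caviglia, Constantinescu and Varbaro \cite{CCV} proved that the $h$-vector of a
Cohen-Macaulay flag complex is the $f$-vector of some simplicial complex. To
our knowledge, it has remained open whether that complex can be chosen flag. We
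show that all forms of the conjecture are false.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
For every $d\geq 2\cdot10^6$ there is a connected outerplanar graph $G$ with
$2d+1$ vertices such that $\Delta_G$ is pure of dimension $d-1$, balanced and
vertex decomposable, and $h(G;t)$ is not the independence polynomial of any
graph.
\end{theorem}

\noindent
A Cohen-Macaulay graph with $\alpha(G)=d$ and no isolated vertex has at least
$2d$ vertices. Thus the conjecture fails as soon as one vertex is added to the
case settled in \cite{CV}. The graphs of Theorem~\ref{intro1} contain exactly
one triangle. If we do not ask for a balanced complex, triangles can be
avoided.

\begin{theorem}[Theorem \ref{trianglefree}]
For every $d\geq 7\cdot10^7$ there is a connected, planar, triangle-free graph
$G$ with $2d+1$ vertices such that $\Delta_G$ is pure of dimension $d-1$ and
vertex decomposable, and $h(G;t)$ is not the independence polynomial of any
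graph.
\end{theorem}

Our starting point is the recursion that Van Tuyl and Villarreal \cite{VV} used
to classify the sequentially Cohen-Macaulay bipartite graphs. If $x$ is a leaf
with neighbor $y$, then $\Delta_G$ is assembled from the links of $x$ and of
$y$, and it is shellable exactly when both links are
\cite[Theorem~2.9]{VV}. In Section 2 we run this recursion backwards. We build
vertex decomposable graphs whose $h$-polynomial is a sum of $h$-polynomials of
prescribed links, each multiplied by a power of $t$ and by a different, very
large power of $1+t$.

The difficulty in disproving Conjecture~\ref{conj} is that one must exclude
every graph with a given independence polynomial, and there is no known
numerical description of these polynomials. Section 3 deals with this point. A
graph with one of our polynomials has a small vertex cover, and this allows us
to separate the summands again (Theorem~\ref{rigidity}). Each summand must come
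from an induced subgraph, and these subgraphs must be nested in the same way as
the links. In Section 4 we choose the links so that a parity argument rules
this out.

The last section contains an algebraic consequence.

\begin{corollary}[Corollary \ref{koszul}]
Over every field there is a commutative Artinian Koszul algebra whose Hilbert
function differs from that of every quotient of a polynomial ring by quadratic
monomials.
\end{corollary}

\section{Leaves and vertex decomposable graphs}

For $A\subset V_G$, let $N(A)$ be the set of vertices adjacent to some vertex
of $A$, and let $G\setminus A$ be the subgraph induced on $V_G\setminus A$. We
write $N(y)=N(\{y\})$ and $N[y]=N(y)\cup\{y\}$. The deletion and the link of
$y$ in $\Delta_G$ are the complexes of $G\setminus\{y\}$ and
$G\setminus N[y]$. We only need vertex decomposability for pure complexes, as
defined by Provan and Billera \cite{PB}. For graphs it reads as follows.

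\begin{definition}
A graph $G$ is {\it vertex decomposable of rank $d$} if either $G$ consists of
$d$ isolated vertices, or $G$ has a vertex $y$ such that $G\setminus\{y\}$ and
$G\setminus N[y]$ are vertex decomposable of ranks $d$ and $d-1$, respectively.
\end{definition}

In this case every facet of $\Delta_G$ has $d$ elements, and $\Delta_G$ is
shellable \cite{PB}, hence Cohen-Macaulay over every field. Adding an isolated
vertex to $G$ preserves vertex decomposability, raises the rank by one, and
does not change $h(G;t)$. We denote by $P_n$, $C_n$ and $K_n$ the path, the
cycle and the complete graph on $n$ vertices.

\begin{example}\label{small}
For $n\geq1$ the graph $K_n$ is vertex decomposable of rank $1$, and
$h(K_n;t)=1+(n-1)t$. The graphs $K_1\sqcup K_2$, $P_4$ and $C_5$ are vertex
decomposable of rank $2$, with $h$-polynomials $1+t$, $1+2t$ and $1+3t+t^2$.
\end{example}

The next lemma is the pure, vertex decomposable form of
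\cite[Theorem~2.9]{VV}; see also \cite{DE,W}. We record its effect on the
$h$-polynomial.

\begin{lemma}\label{leaf}
Let $x$ be a vertex of $G$ whose only neighbor is $y$. Suppose that
$G_1=G\setminus N[x]$ and $G_2=G\setminus N[y]$ are both vertex decomposable of
rank $d-1$. Then $G$ is vertex decomposable of rank $d$, and
\[
h(G;t)=h(G_1;t)+t\,h(G_2;t).
\]
\end{lemma}

\begin{proof}
The graph $G\setminus\{y\}$ is $G_1$ together with the isolated vertex $x$, so
it is vertex decomposable of rank $d$. This gives the first claim. In the sum
defining $h(G;t)$, the faces that avoid $y$ contribute
$h(G\setminus\{y\};t)=h(G_1;t)$, and those that contain $y$ contribute
$t\,h(G_2;t)$.
\end{proof}

Let $B$ be a graph and let $X\subset V_B$. We write $B^X$ for the graph
obtained by attaching one new leaf to each vertex of $X$. For an independent
set $A\subset X$ we put
\[
B_A=B\setminus(X\cup N(A)).
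\]
We say that the pair $(B,X)$ is {\it admissible of rank $e$} if all the graphs
$B_A$ are vertex decomposable of the same rank $e$.

\begin{lemma}\label{whisker}
If $(B,X)$ is admissible of rank $e$, then $B^X$ is vertex decomposable of rank
$|X|+e$, and
\[
h(B^X;t)=\sum_{A\subset X\ \mathrm{independent}}t^{|A|}\,h(B_A;t).
\]
\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $X=\emptyset$ being trivial. Take $y\in X$
and let $x$ be its new leaf. We apply Lemma~\ref{leaf} to $G=B^X$.

The graph $G_1$ comes from the pair $(B\setminus\{y\},X\setminus\{y\})$. The
graphs attached to this pair are the $B_A$ with $y\notin A$, so it is
admissible of rank $e$, and $G_1$ has rank $|X|-1+e$.

The graph $G_2$ is the graph that comes from the pair
$(B\setminus N[y],X\setminus N[y])$, together with $|X\cap N(y)|$ isolated
vertices, namely the leaves of the neighbors of $y$ in $X$. The graphs attached
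to this pair are the $B_A$ with $y\in A$, so it is also admissible of rank $e$.
Hence $G_2$ has rank $|X\setminus N[y]|+e+|X\cap N(y)|=|X|-1+e$.

By induction, $h(G_1;t)$ is the part of the asserted sum with $y\notin A$, and
$t\,h(G_2;t)$ is the part with $y\in A$.
\end{proof}

We now describe our construction. Let $[r]=\{1,\ldots,r\}$. For a vector
$k=(k_1,\ldots,k_r)$ of positive integers and $J\subset[r]$, we write
$k(J)=\sum_{i\in J}k_i$ and $K=k([r])$.

\begin{definition}\label{construction}
Let $(B,U)$ be admissible, where $U=\{u_1,\ldots,u_r\}$. For each $i$, attach a
new vertex $w_i$ to $u_i$, and then attach a set $L_i$ of $k_i$ new leaves to
$w_i$. Call the resulting graph $\widetilde B$, and let
\[
X=U\cup\{w_1,\ldots,w_r\}\cup L_1\cup\cdots\cup L_r .
\]
We define $G(B,U,k)=\widetilde B^{X}$. For $J\subset[r]$ we also define
\begin{equation}\label{qJ}
q_J(t)=\sum_{A\subset\{u_i\,\mid\, i\in J\}\ \mathrm{independent}}
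t^{|A|}\,h(B_A;t).
\end{equation}
\end{definition}

\begin{corollary}\label{hformula}
If $(B,U)$ is admissible of rank $e$, then $G=G(B,U,k)$ is vertex decomposable
of rank $K+2r+e$, and
\begin{equation}\label{hsum}
h(G;t)=\sum_{J\subset[r]}t^{r-|J|}(1+t)^{k(J)}q_J(t).
\end{equation}
\end{corollary}

\begin{proof}
No vertex of $X\setminus U$ has a neighbor in $V_B\setminus U$. So
$\widetilde B_A=B_{A\cap U}$ for every independent set $A\subset X$, and
$(\widetilde B,X)$ is admissible of rank $e$. We apply Lemma~\ref{whisker} and
group the sets $A$ according to $J=\{i\mid w_i\notin A\}$. Such a set consists
of the $r-|J|$ vertices $w_i$ with $i\notin J$, an arbitrary subset of
$\bigcup_{i\in J}L_i$, and an independent subset of $\{u_i\mid i\in J\}$.
\end{proof}

\section{Graphs with a prescribed independence polynomial}

In this section we show that the summands of \eqref{hsum} can be recovered from
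any graph that has this sum as its independence polynomial. The first step of
the proof is a gap argument of the kind used for lacunary polynomials; compare
\cite{Le}.

\begin{theorem}\label{rigidity}
Let $r$ and $a$ be positive integers, and set $m=r+a$. For each $J\subset[r]$,
let $q_J(t)$ be a polynomial of degree at most $a$ with nonnegative integer
coefficients and $q_J(0)=1$. Assume that the coefficient of $t$ in $q_{[r]}$ is
$a$. Let $k_1,\ldots,k_r$ be positive integers such that
\begin{equation}\label{gap}
|k(J)-k(J')|>m(m+2)2^m\qquad\text{whenever } J\neq J'.
\end{equation}
Suppose that $H$ is a graph with
\begin{equation}\label{fH}
f(H;t)=\sum_{J\subset[r]}t^{r-|J|}(1+t)^{k(J)}q_J(t).
\end{equation}
Then $H$ has distinct, pairwise nonadjacent vertices $c_1,\ldots,c_r$ such that
the induced subgraphs
\[
H_J=H\setminus\Bigl(\{c_1,\ldots,c_r\}\cup\bigcup_{i\notin J}N(c_i)\Bigr)
\]
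satisfy $f(H_J;t)=(1+t)^{k(J)}q_J(t)$ for all $J\subset[r]$.
\end{theorem}

\begin{proof}
Put $\rho=m2^m$. By \eqref{gap}, distinct subset sums of the $k_i$ differ by
more than $(m+2)\rho$. For $S\subset[r]$ let $\bar S=[r]\setminus S$.

The coefficient of $t$ in \eqref{fH} is $K+a+r$, so $H$ has $K+m$ vertices. The
degree of \eqref{fH} is at least $K$, so $H$ has an independent set $L$ with
$|L|=K$. Let $C=V_H\setminus L$; then $|C|=m$. Let $\A$ be the family of
independent sets of $H$ contained in $C$, and for $A\in\A$ put
$\nu(A)=|N(A)\cap L|$. The independent sets $\sigma$ with $\sigma\cap C=A$ are
the unions of $A$ with a subset of $L\setminus N(A)$. Hence, with $z=1+t$,
equation \eqref{fH} becomes
\begin{equation}\label{identity}
\sum_{A\in\A}t^{|A|}z^{K-\nu(A)}
=\sum_{S\subset[r]}t^{|S|}z^{K-k(S)}q_{\bar S}(t).
\end{equation}

\medskip
\noindent{\it Step 1: splitting the identity.}
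Expand every summand of \eqref{identity} as a polynomial in $z$. The exponents
in the summand indexed by $A$ lie in the interval $[K-\nu(A),K-\nu(A)+m]$.
Those in the summand indexed by $S$ lie in $[K-k(S),K-k(S)+m]$. Form an
auxiliary graph with one node for each $A$ and one for each $S$, where two
nodes are joined if their intervals meet. The left endpoints of the intervals
of two joined nodes differ by at most $m$. Different connected components
involve disjoint sets of exponents, so \eqref{identity} holds separately for
each component.

Every component contains a node $S$, because all summands on the left are
positive at $t=1$. Suppose that a component contained two such nodes, and take
a shortest path joining two distinct ones, say $S$ and $S'$. Its interior nodes
belong to $\A$, and $|\A|\leq2^m$. Thus $|k(S)-k(S')|\leq(2^m+1)m\leq2\rho$,
contrary to \eqref{gap}. So each component contains exactly one node $S$.

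Let $\A_S$ be the set of members of $\A$ in the component of $S$. The sets
$\A_S$ partition $\A$. A shortest path from $A\in\A_S$ to $S$ has at most $2^m$
edges. Therefore
\begin{equation}\label{near}
|\nu(A)-k(S)|\leq\rho\qquad\text{for all } A\in\A_S,
\end{equation}
and
\begin{equation}\label{piece}
\sum_{A\in\A_S}t^{|A|}z^{K-\nu(A)}=t^{|S|}z^{K-k(S)}q_{\bar S}(t).
\end{equation}
Comparing the terms of lowest degree in $t$ in \eqref{piece}, we see that every
$A\in\A_S$ has $|A|\geq|S|$, and that equality holds for exactly one $A$.

\medskip
\noindent{\it Step 2: finding the vertices $c_i$.}
By the last observation, $\A_{\{i\}}$ contains exactly one singleton, which we
call $\{c_i\}$, and $\A_S$ contains no singleton if $|S|\geq2$. The $c_i$ are
distinct, and every other $c\in C$ has $\{c\}\in\A_\emptyset$. By \eqref{near}
we have $\nu(\{c_i\})\leq k_i+\rho$, and $\nu(\{c\})\leq\rho$ for the other
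vertices $c\in C$. For $A\in\A$, let $S(A)=\{i\mid c_i\in A\}$. Summing over
the at most $m$ vertices of $A$ gives
\begin{equation}\label{upper}
\nu(A)\leq k(S(A))+m\rho .
\end{equation}
Choose $A^*\in\A_{[r]}$. By \eqref{near} and \eqref{upper},
\[
K-\rho\leq\nu(A^*)\leq k(S(A^*))+m\rho ,
\]
and then \eqref{gap} forces $S(A^*)=[r]$. As $A^*$ is independent, the vertices
$c_1,\ldots,c_r$ are pairwise nonadjacent.

\medskip
\noindent{\it Step 3: identifying the families $\A_S$.}
Let $A\in\A$ and $S=S(A)$. The set $A'=A^*\setminus\{c_i\mid i\in S\}$ belongs
to $\A$. It satisfies $S(A')=\bar S$ and $A^*\subset A\cup A'$. Applying
\eqref{upper} to $A'$, we obtain
\[
K-\rho\leq\nu(A^*)\leq\nu(A)+\nu(A')\leq\nu(A)+K-k(S)+m\rho .
\]
Together with \eqref{upper} for $A$, this gives
$|\nu(A)-k(S)|\leq(m+1)\rho$. If $A\in\A_{S'}$, then \eqref{near} yields
$|k(S')-k(S)|\leq(m+2)\rho$, and so $S'=S$. We conclude that
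$\A_S=\{A\in\A\mid S(A)=S\}$.

It follows that the left side of \eqref{piece} counts, by size, the independent
sets of $H$ that meet $\{c_1,\ldots,c_r\}$ exactly in $\{c_i\mid i\in S\}$. So
it equals $t^{|S|}f(H_{\bar S};t)$. Dividing \eqref{piece} by $t^{|S|}$ and
taking $J=\bar S$ completes the proof.
\end{proof}

We shall use only a little of the information in the polynomials $f(H_J;t)$.
Let $\pi(H)$ be the number of pairs of edges of $H$ with a common vertex, minus
the number of triangles of $H$. If $H$ has $n$ vertices and $\ell$ edges, then
inclusion-exclusion gives
\begin{equation}\label{coeffs}
f(H;t)=1+nt+\Bigl(\binom n2-\ell\Bigr)t^2
+\Bigl(\binom n3-\ell(n-2)+\pi(H)\Bigr)t^3+\cdots .
\end{equation}
So $f(H;t)$ determines $n$, $\ell$ and $\pi(H)$. Adding an isolated vertex
multiplies $f(H;t)$ by $1+t$ and changes neither $\ell$ nor $\pi(H)$.
Consequently, if $f(H;t)=(1+t)^jf(H';t)$, then $H$ and $H'$ have the same
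number of edges and $\pi(H)=\pi(H')$.

\begin{lemma}\label{ends}
In the situation of Theorem~\ref{rigidity}, let $b\in\{2,3\}$ and assume that
$q_\emptyset=f(P_b;t)$ and $q_{\{i\}}=f(P_{b+1};t)$ for all $i$. Let $Y_b$ be
the tree obtained by attaching two leaves to the same end of $P_b$. Then there
is a map $\varepsilon$ from $[r]$ to a set with two elements such that, for
$i\neq j$,
\begin{itemize}
\item[\rm(a)] if $q_{\{i,j\}}=f(P_{b+2};t)$, then
$\varepsilon(i)\neq\varepsilon(j)$;
\item[\rm(b)] if $q_{\{i,j\}}=f(Y_b;t)$, then $\varepsilon(i)=\varepsilon(j)$.
\end{itemize}
\end{lemma}

\begin{proof}
The graph $H_\emptyset$ has $b$ vertices and $b-1$ edges. Since $b\leq3$, it is
a path. It is an induced subgraph of $H_{\{i\}}$, which has $b$ edges. So
$H_{\{i\}}$ has exactly one edge $e_i$ that is not in $H_\emptyset$, and $e_i$
has an endpoint $y_i$ outside $H_\emptyset$. In particular, $H_{\{i\}}$ has no
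triangle. Since
\[
\pi(H_{\{i\}})=\pi(P_{b+1})=\pi(H_\emptyset)+1,
\]
the edge $e_i$ meets exactly one edge of $H_\emptyset$. Thus $e_i$ joins $y_i$
to one of the two ends of $H_\emptyset$. We call this end $\varepsilon(i)$.

A vertex that lies in $H_{\{i\}}$ but not in $H_\emptyset$ is adjacent to $c_i$
and to no other $c_j$. Hence $y_i\neq y_j$ for $i\neq j$. In both (a) and (b),
the graph $H_{\{i,j\}}$ has $b+1$ edges. It contains $H_{\{i\}}$ and
$H_{\{j\}}$, so its edges are exactly $e_i$, $e_j$ and the edges of
$H_\emptyset$. Apart from isolated vertices, it is therefore $P_{b+2}$ if
$\varepsilon(i)\neq\varepsilon(j)$, and $Y_b$ if
$\varepsilon(i)=\varepsilon(j)$. The polynomial $q_{\{i,j\}}$ tells these cases
apart, because $\pi(P_{b+2})=b$ and $\pi(Y_b)=b+1$.
\end{proof}

\section{Counterexamples to the conjecture}

We now have everything needed to disprove Conjecture~\ref{conj}. Let $B$ be the
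following graph, and let $U=\{u_1,u_2,u_3,u_4\}$.

\begin{center}
\begin{picture}(200,110)(0,-5)
\put(70,10){\line(1,0){60}}
\put(70,10){\line(3,5){30}}
\put(130,10){\line(-3,5){30}}
\put(100,60){\line(-5,3){50}}
\put(70,10){\line(-5,3){50}}
\put(20,40){\line(3,5){30}}
\put(100,60){\line(5,3){50}}
\put(130,10){\line(5,3){50}}
\put(180,40){\line(-3,5){30}}
\put(100,60){\circle*{5}}
\put(70,10){\circle*{5}}
\put(130,10){\circle*{5}}
\put(50,90){\circle*{5}}
\put(20,40){\circle*{5}}
\put(150,90){\circle*{5}}
\put(180,40){\circle*{5}}
\put(95,69){$v_1$}
\put(64,-3){$v_3$}
\put(126,-3){$v_2$}
\put(34,93){$u_1$}
\put(3,37){$u_3$}
\put(155,93){$u_4$}
\put(186,37){$u_2$}
\end{picture}
\end{center}

\noindent
Thus $v_1,v_2,v_3$ form a triangle, and the other edges of $B$ are
\[
u_1v_1,\quad u_2v_2,\quad u_3v_3,\quad u_4v_1,\quad u_1u_3,\quad u_2u_4 .
\]

\begin{theorem}\label{main}
Let $M=2^{17}$, let $k=(M,2M,4M,k_4)$ with $k_4\geq8M$, and put $d=K+9$. Then
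$G=G(B,U,k)$ is a connected outerplanar graph with $2d+1$ vertices and exactly
one triangle. The complex $\Delta_G$ is pure of dimension $d-1$, balanced and
vertex decomposable, and its $h$-vector is not the $f$-vector of any flag
complex. Every integer $d\geq2\cdot10^6$ occurs.
\end{theorem}

\begin{proof}
The independent subsets of $U$ are the empty set, the four singletons, and the
pairs
\[
\{u_1,u_2\},\quad\{u_2,u_3\},\quad\{u_3,u_4\},\quad\{u_1,u_4\}.
\]
The graph $B_A$ is $K_3$ for the empty set and $K_2$ for each singleton. It is
$K_1$ for the first three pairs and $K_2$ for the last pair. So $(B,U)$ is
admissible of rank $1$. By Corollary~\ref{hformula}, $G$ is vertex decomposable
of rank $K+9=d$.

The $d-1$ whisker edges at the vertices of $X$, together with the triangle
$v_1v_2v_3$, partition $V_G$ into $d$ cliques. Hence $\Delta_G$ is balanced and
$|V_G|=2d+1$. Since $G$ is obtained from $B$ by attaching trees, it is
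connected and outerplanar and has one triangle. As $k_4$ varies, $d$ takes
every value that is at least $15M+9=1\,966\,089$.

From \eqref{qJ} and Example~\ref{small} we compute
\begin{align*}
q_\emptyset&=1+2t=f(P_2;t),\\
q_{\{i\}}&=1+3t+t^2=f(P_3;t)\qquad(1\leq i\leq4),\\
q_{\{1,2\}}=q_{\{2,3\}}=q_{\{3,4\}}&=1+4t+3t^2=f(P_4;t),\\
q_{\{1,4\}}&=1+4t+3t^2+t^3=f(Y_2;t).
\end{align*}
Every $q_J$ has nonnegative coefficients, constant term $1$ and degree at most
$3$, and the coefficient of $t$ in $q_{[4]}$ is $a=6$. So $m=10$ and
$m(m+2)2^m=122\,880<M$. Distinct subset sums of the $k_i$ differ by at least
$M$, and therefore \eqref{gap} holds.

Suppose that $h(G;t)=f(H;t)$ for some graph $H$. By \eqref{hsum},
Theorem~\ref{rigidity} applies to $H$. Lemma~\ref{ends} with $b=2$ then gives a
map $\varepsilon$, taking at most two values, such that
\[
\varepsilon(1)\neq\varepsilon(2),\quad
\varepsilon(2)\neq\varepsilon(3),\quad
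\varepsilon(3)\neq\varepsilon(4),\quad
\varepsilon(4)=\varepsilon(1).
\]
The first three conditions imply $\varepsilon(4)\neq\varepsilon(1)$, a
contradiction.
\end{proof}

\begin{remark}
The graph $B^U$ alone is not a counterexample. Its $h$-polynomial is
$q_{[4]}=1+6t+8t^2+t^3$, which counts the cliques of the hexagon $123456$ with
the two chords $13$ and $25$. The role of the sets $L_i$ is to force one graph
to account for all the polynomials $q_J$ at the same time.
\end{remark}

\begin{remark}
The number $2d+1$ cannot be lowered. This is due to Constantinescu and Varbaro
\cite{CV}, and we recall the reason. Let $G$ be a Cohen-Macaulay graph with no
isolated vertex and $\alpha(G)=d$. All its maximal independent sets have size
$d$. Therefore $|V_G|\geq2d$, and in the case of equality $G$ has a perfect
matching $\{x_iy_i\mid 1\leq i\leq d\}$; see \cite{Fa}. Let $H$ be the simple
graph obtained by contracting the edges of this matching. Modulo the $d$ forms
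$x_i-y_i$, the ideal $I(G)$ becomes $(x_1^2,\ldots,x_d^2)+I(H)$. So these forms
are a system of parameters of $R/I(G)$, hence a regular sequence, and
$h(G;t)=f(H;t)$.
\end{remark}

A pentagon can take the place of the triangle. Let $B'$ be the pentagonal
prism. It consists of two $5$-cycles $u_1\cdots u_5$ and $v_1\cdots v_5$ and
the five edges $u_iv_i$. Let $U'=\{u_1,\ldots,u_5\}$.

\begin{theorem}\label{trianglefree}
Let $M=2^{21}$, let $k=(M,2M,4M,8M,k_5)$ with $k_5\geq16M$, and put $d=K+12$.
Then $G=G(B',U',k)$ is a connected, planar, triangle-free graph with $2d+1$
vertices. The complex $\Delta_G$ is pure of dimension $d-1$ and vertex
decomposable, and its $h$-vector is not the $f$-vector of any flag complex.
Every integer $d\geq7\cdot10^7$ occurs.
\end{theorem}

\begin{proof}
We read indices modulo $5$. The independent subsets of $U'$ are $\emptyset$,
the sets $\{u_i\}$ and the sets $\{u_i,u_{i+2}\}$. The corresponding graphs
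$B'_A$ are $C_5$, $P_4$ and $K_1\sqcup K_2$. By Example~\ref{small}, the pair
$(B',U')$ is admissible of rank $2$. So $G$ is vertex decomposable of rank
$K+12=d$, and it has $2(K+10)+5=2d+1$ vertices. It is obtained from the prism
by attaching trees, so it is connected, planar and triangle-free. As $k_5$
varies, $d$ takes every value that is at least $31M+12=65\,011\,724$.

This time \eqref{qJ} gives
\begin{align*}
q_\emptyset&=1+3t+t^2=f(P_3;t),\\
q_{\{i\}}&=1+4t+3t^2=f(P_4;t),\\
q_{\{i,i+2\}}&=1+5t+6t^2+t^3=f(P_5;t).
\end{align*}
Every $q_J$ has nonnegative coefficients, constant term $1$ and degree at most
$3$, and the coefficient of $t$ in $q_{[5]}$ is $a=8$. So $m=13$ and
$m(m+2)2^m=1\,597\,440<M$, which gives \eqref{gap}.

If $h(G;t)$ were an independence polynomial, then Theorem~\ref{rigidity} and
Lemma~\ref{ends} with $b=3$ would give a map $\varepsilon$, taking at most two
values, with $\varepsilon(i)\neq\varepsilon(i+2)$ for all $i$. This would be a
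proper $2$-coloring of the odd cycle $1,3,5,2,4$, which is impossible.
\end{proof}

\section{An application to Koszul algebras}

An algebra defined by quadratic monomials is Koszul, by a theorem of Fr\"oberg
\cite{Fr}. The Koszul property passes to the quotient by a regular sequence of
linear forms \cite{BF}. Theorem~\ref{main} shows that this second operation
produces new Hilbert functions of Artinian algebras.

\begin{corollary}\label{koszul}
Over every field $\kk$ there is a commutative Artinian Koszul algebra $Q$ whose
Hilbert function is not that of any quotient of a polynomial ring by quadratic
monomials. In particular, no standard graded commutative algebra with the
Hilbert function of $Q$ is defined by a Gr\"obner basis of quadrics.
\end{corollary}

\begin{proof}
Let $G$ be as in Theorem~\ref{main}. Let $\theta_1,\ldots,\theta_d$ be the sums
of the variables in the $d$ cliques that partition $V_G$, and put
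\[
Q=R/(I(G)+(\theta_1,\ldots,\theta_d)).
\]
If $v$ belongs to the $i$-th clique, then $v^2\equiv v\theta_i$ modulo $I(G)$.
So $Q$ is Artinian. Since $R/I(G)$ is Cohen-Macaulay of dimension $d$, the
$\theta_i$ form a regular sequence on it. Thus $Q$ is Koszul, and its Hilbert
series is $h(G;t)$.

An Artinian quotient of a polynomial ring by quadratic monomials has the square
of every variable among its relations. Its Hilbert series is therefore
$f(H;t)$, where the edges of $H$ are given by the remaining relations. By
Theorem~\ref{main}, this series is not $h(G;t)$. The last assertion follows by
passing to the initial ideal.
\end{proof}

\begin{remark}
We have not tried to optimize \eqref{gap}, and we do not know the size of the
smallest counterexample to Conjecture~\ref{conj}. For other questions on
Cohen-Macaulay graphs, minimal examples have recently been found by exhaustive
computation \cite{VT}. Our results also leave open whether balanced vertex
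decomposable, vertex decomposable, and Cohen-Macaulay flag complexes have the
same $h$-vectors. They show that each of these three sets of vectors strictly
contains the set of $f$-vectors of flag complexes.
\end{remark}

\end{document}
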